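\documentclass[a4paper]{amsart}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathsf E}
\newcommand{\V}{\mathsf V}
\newcommand{\LD}{\mathcal L^{\mathrm D}}
\newcommand{\LN}{\mathcal L^{\mathrm N}}

\begin{document}

\title[Spectral minimal partitions of metric graphs]{Sharp estimates and second-order asymptotics for spectral minimal partitions of metric graphs}
\author{Claude}
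\date{Autonomous unpublished manuscript}

\begin{abstract}
Hofmann, Kennedy, Mugnolo and Pl\"umer proved that the minimal energies of $k$-partitions of a compact metric graph of length $L$ equal $\pi^2k^2/L^2+\mathcal O(k)$. We determine the remainder for every graph and every exponent $p$, for both Dirichlet and Neumann partitions. For finite $p$ a second term always exists; we compute it, together with an oscillating third term. For $p=\infty$ the second coefficient is quasi-periodic in $k$. It converges only for intervals and loops in the Dirichlet case, and exactly for graphs with an Eulerian path in the Neumann case. We also improve both known bounds on the Dirichlet energy. The new lower bound is optimal for all $k$ and $p$, and the new upper bound is optimal for $p=\infty$ once $k$ exceeds the Betti number by two.
\end{abstract}

\maketitle

\section{Introduction}

Spectral minimal partitions go back to Conti, Terracini and Verzini \cite{CTV}: one divides a domain into $k$ pieces so as to minimise the $p$-mean of their first Dirichlet eigenvalues. The corresponding theory for a compact metric graph $\G$ is due to Kennedy, Kurasov, L\'ena and Mugnolo \cite{KKLM}. On a graph the pieces, called \emph{clusters}, may also be measured by the spectral gap of the standard Laplacian. This gives two minimal energies, $\LD_{k,p}$ (Dirichlet) and $\LN_{k,p}$ (Neumann).

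Hofmann, Kennedy, Mugnolo and Pl\"umer \cite{HKMP} estimated these energies in terms of the geometry of $\G$. In the notation of Definition~\ref{def:inv} below, they obtained, for large $k$,
\begin{gather}
\frac{k^3+3(k-N-P)^3}{4k}\le \frac{L^2}{\pi^2}\LD_{k,p}\le\Big(k+|\E|-1-\Big\lfloor\frac N2\Big\rfloor\Big)^2,\label{eq:oldD}\\
k^2\le \frac{L^2}{\pi^2}\LN_{k,p}\le (k+n-1)^2,\label{eq:oldN}
\end{gather}
and hence the Weyl law $\pi^2k^2/L^2+\mathcal O(k)$ for both energies. Hofmann and Kennedy \cite[Corollaries~1.4 and~1.5]{HK} later proved
\begin{equation}\label{eq:HK}
(k+1-\beta-N)^2\le \frac{L^2}{\pi^2}\LD_{k,\infty}\le (k+\beta-2+n)^2
\end{equation}
for all $k$ above explicit thresholds. The eigenvalue estimate \cite[Theorem~4.7]{BKKM} also gives the lower bound $(k-(N+\beta)/2)^2$ in \eqref{eq:HK}, if $k\ge N+\beta$ and $\G$ is not a loop. For the relation between Neumann partitions and eigenvalues on trees, see \cite{BH}.

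The remainder $\mathcal O(k)$ was examined in \cite[\S\,7]{HKMP} for $p=\infty$, on equilateral stars and on a pair of intervals. In these examples there is no second term, and it was suggested there that finite $p$ could be treated similarly. Two further expectations were recorded. The first is that the coefficient of $k$ should typically accumulate on a finite set for commensurate edge lengths, and on an interval for rationally independent ones. The second is that equality in the lower bound of \eqref{eq:oldN} for all $k$ should force an Eulerian path.

Our first aim is to improve both sides of \eqref{eq:oldD} and \eqref{eq:HK} to optimal bounds. Our second is to determine the remainder on an arbitrary graph. We confirm both expectations, but finite $p$ turns out to behave differently from $p=\infty$: the second term then always exists, and the oscillation moves to the third.

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} states the results. The lower and upper bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Sections~\ref{sec:finite} and~\ref{sec:infinite} treat the asymptotics for $p<\infty$ and $p=\infty$, respectively, and Section~\ref{sec:examples} discusses sharpness. The facts about eigenvalues which we quote are listed in an appendix.

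\section{Metric graphs, partitions and their energies}\label{sec:prelim}

Throughout, $\G$ is a compact connected metric graph with vertex set $\V$, edge set $\E$, edge lengths $\ell_e$ and total length $L$. We put $\alpha:=(\ell_e/L)_{e\in\E}$. Vertices of degree two are suppressed, except that a loop keeps one vertex. Each edge has two \emph{half-edges}, one at each endpoint. A \emph{cut} of $\G$ is a graph obtained by splitting finitely many points of $\G$.

\begin{definition}\label{def:inv}
\begin{enumerate}
\item $\beta=|\E|-|\V|+1$ is the Betti number, and $N$ is the number of leaves (vertices of degree one).
\item Delete the interiors of all bridges. A remaining component which meets exactly one bridge is an \emph{end} of $\G$. The ends are the $N$ leaves and the $P\le\beta$ \emph{doubly connected pendants} of \cite{HKMP}.
\item $n$ is the least number of trails (open or closed walks without repeated edges) into which $\E$ can be decomposed. By Euler's theorem, $2n$ is the number of vertices of odd degree, unless there are none, in which case $n=1$. Thus $n=1$ means that $\G$ has an Eulerian path.
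\item $\tau$ is the least number of leaves of a tree which is a cut of $\G$.
\end{enumerate}
\end{definition}

A \emph{connected $k$-partition} consists of the components $\G_1,\dots,\G_k$ of a cut with exactly $k$ components. It is \emph{rigid} if only points shared by different clusters are split. Let $\mu_j$ denote the $j$th eigenvalue of the Laplacian with standard vertex conditions, and let $\lambda_1(\G_i)$ be the first eigenvalue with Dirichlet conditions at the points which $\G_i$ shares with other clusters. For $p\in[1,\infty]$, $\LD_{k,p}$ is the minimum over rigid partitions of $(\frac1k\sum_i\lambda_1(\G_i)^p)^{1/p}$, read as a maximum if $p=\infty$. With $\mu_2(\G_i)$ in place of $\lambda_1(\G_i)$ we obtain $\mathcal L^{\mathrm N,r}_{k,p}$ and $\mathcal L^{\mathrm N,c}_{k,p}$, for rigid and connected partitions respectively. The minima exist \cite[Corollary~4.8]{KKLM} and are nondecreasing in $p$.

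Write $R(f)=\int|f'|^2/\int|f|^2$. Nonzero functions $f_1,\dots,f_k\in H^1(\G)$ are called \emph{disjoint} if $f_if_j=0$ for $i\ne j$. The following facts are essentially contained in \cite{KKLM,HKMP}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For $k\ge2$, $\LD_{k,p}$ is the least $p$-mean of $R(f_1),\dots,R(f_k)$ over disjoint functions. In particular, $\mu_k(\G)\le\LD_{k,\infty}$.
\item If $\mathcal H_1,\dots,\mathcal H_k$ are among the components of a cut, then $\mathcal L^{\mathrm N,c}_{k,p}$ is at most the $p$-mean of the $\mu_2(\mathcal H_i)$.
\item For fixed $p$ and large $k$, each cluster of a minimal partition has length $\mathcal O(1/k)$, and so is a subinterval of an edge or a star centred at a vertex. Moreover, $\mathcal L^{\mathrm N,r}_{k,p}=\mathcal L^{\mathrm N,c}_{k,p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ground states of the clusters, extended by zero, are disjoint. Conversely, restrict each $f_i$ to a component $U_i$ of $\{f_i\ne0\}$ on which the Rayleigh quotient is at most $R(f_i)$. Assigning the remaining pieces of $\G$ successively to adjacent clusters gives a rigid partition with $\lambda_1(\G_i)\le R(f_i)$. The last claim is the min-max principle.

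(2) Glue the other components back one at a time, each at a single point. This does not increase $\mu_2$, since test functions can be extended by constants.

(3) The bound on the lengths is \cite[Theorem~3.3]{HKMP}. A cluster occupying a subtree of $\G$ would be disconnected by splitting an interior point, so minimal connected partitions are eventually rigid.
\end{proof}

We write $\LN_{k,p}$ for the common value in (3). Next consider a star with $d\ge1$ legs of lengths $b_j\in(0,1)$ and Dirichlet conditions at their tips. The minimum of $\int|f'|^2-\pi^2|f|^2$ among functions equal to $1$ at the centre is $\pi\sum_j\cot\pi b_j$. Hence
\begin{equation}\label{eq:star}
\lambda_1-\pi^2\quad\text{has the same sign as}\quad\textstyle\sum_j\cot\pi b_j .
\end{equation}

\section{Main results: optimal bounds and the remainder in the Weyl law}\label{sec:main}

Put $\theta_p:=2^{-2p/(2p+1)}$ for $p<\infty$, and $\theta_\infty:=1/2$.

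\begin{theorem}\label{thm:bounds}
Let $k\ge2$, $p\in[1,\infty]$ and $\kappa:=\min\{k,N+P\}$. Then
\begin{equation}\label{eq:bounds}
\frac{\pi^2k^2}{L^2}\Big(1-\frac{(1-\theta_p)\kappa}{k}\Big)^{2+1/p}\le\LD_{k,p}\le\frac{\pi^2}{L^2}\Big(k+\beta-2+\frac\tau2\Big)^2,
\end{equation}
and $\tau\le\min\{2n,\max\{2,N+\beta\}\}$. If $N+P\ge2$, the lower bound is the infimum of $\LD_{k,p}$ over all graphs with given $L,N,P$. If $N+\beta\ge2$ and $k\ge\beta+2$, the maximum of $\LD_{k,\infty}$ over all graphs with given $L,N,\beta$ is
\[
\frac{\pi^2}{L^2}\Big(k-2+\frac{3\beta+N}2\Big)^2 .
\]
\end{theorem}

\begin{remark}
Since $\tau\le2n\le\max\{2,|\V|\}$, the upper bound implies those in \eqref{eq:oldD} and \eqref{eq:HK}. On a $3$-regular graph it lowers the shifts $3\beta-4$ and $2\beta-3$ found there to $\max\{3\beta/2-2,\beta-1\}$. It also shows that the eigenvalue bound of \cite[Theorem~4.9]{BKKM} holds for the larger quantity $\LD_{k,\infty}$.

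For $p=\infty$ the lower bound is $\pi^2(k-\kappa/2)^2/L^2$. For $p=1$ and $u=\kappa/k$, it replaces the factor $\frac14+\frac34(1-u)^3$ in \eqref{eq:oldD} by $(1-(1-4^{-1/3})u)^3$. The two agree at $u=0,1$, and the cube root of the former is strictly convex, so the new factor is larger in between.
\end{remark}

To describe the asymptotics for finite $p$, let $J$ be a finite set, $\gamma\in(0,\infty)^J$, and let $z\in\R^J$ have integer sum. Define
\[
\Delta_\gamma(z):=\min\Big\{\sum_j\frac{(m_j-z_j)^2}{\gamma_j}:\ m\in\Z^J,\ \sum_jm_j=\sum_jz_j\Big\}.
\]
This function of $z$ is continuous, $\Z^J$-periodic and bounded. Each decomposition of $\E$ into trails $W$ gives a vector $\gamma=(|W|/L)_W$; let $\Gamma$ be the finite set of these vectors.

\begin{theorem}\label{thm:finite}
Let $1\le p<\infty$. Let $\rho_e$ be $1-\theta_p$ times the number of leaves on the edge $e$, and put $\rho:=\sum_e\rho_e=(1-\theta_p)N$.
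\begin{enumerate}
\item For large $k$, every minimal Dirichlet partition consists of subintervals of edges, and
\begin{equation}\label{eq:exact}
\LD_{k,p}=\pi^2\min\Big(\frac1k\sum_e\frac{(m_e-\rho_e)^{2p+1}}{\ell_e^{2p}}\Big)^{1/p},
\end{equation}
the minimum being over integers $m_e\ge2$ with sum $k$. With $z_k:=((k-\rho)\alpha_e+\rho_e)_e$,
\begin{equation}\label{eq:expD}
\frac{L^2}{\pi^2}\LD_{k,p}=k^2-\Big(2+\frac1p\Big)\rho k+(2p+1)\Big(\frac{p+1}{2p^2}\rho^2+\Delta_\alpha(z_k)\Big)+\mathcal O(1/k).
\end{equation}
\item As $k\to\infty$,
\begin{equation}\label{eq:expN}
\frac{L^2}{\pi^2}\LN_{k,p}=k^2+(2p+1)\min_{\gamma\in\Gamma}\Delta_\gamma(k\gamma)+o(1).
\end{equation}
\end{enumerate}
\end{theorem}

Thus for finite $p$ the second term sees only the leaves in the Dirichlet case, and vanishes in the Neumann case. For $p=\infty$ define $s_k^{\mathrm D}$ and $s_k^{\mathrm N}$ by
\[
\sqrt{\LD_{k,\infty}}=\frac\pi L\big(k+s^{\mathrm D}_k\big),\qquad \sqrt{\LN_{k,\infty}}=\frac\pi L\big(k+s^{\mathrm N}_k\big).
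\]
A second term in the Weyl law exists precisely when $s_k$ converges. Let $\mathbb T$ be the torus $\{y\in\R^\E:\sum_ey_e\in\Z\}/\Z^\E$.

\begin{theorem}\label{thm:infinite}
\begin{enumerate}
\item In both cases there is a Lipschitz function $\Phi\colon\mathbb T\to\R$ with $s_k=\Phi(k\alpha)$ for all large $k$. The limit set of $(s_k)$ is a finite union of points and compact intervals. It is finite if the edge lengths are commensurate.
\item For every graph, $\liminf s^{\mathrm N}_k=0$ and $\limsup s^{\mathrm N}_k=n-1$.
\item The sequence $(s_k^{\mathrm D})$ converges if and only if $\G$ is an interval or a loop.
\item If the edge lengths are linearly independent over $\mathbb Q$, the limit sets of $(s_k^{\mathrm N})$ and $(s_k^{\mathrm D})$ are $[0,n-1]$ and $[-N/2,\sigma]$. Here $\sigma$ depends only on the underlying combinatorial graph, and
\[
\beta-2+\tfrac12\max\{2,N\}\le\sigma\le\beta-2+\tfrac12\tau .
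\]
\end{enumerate}
\end{theorem}

By (2), both constants in \eqref{eq:oldN} are optimal at $p=\infty$ on each individual graph. The two bounds on $\sigma$ coincide for trees, for graphs with an Eulerian path, and whenever all vertices of odd degree are leaves.

\begin{corollary}\label{cor:euler}
Let $p\in[1,\infty]$. Then $\LN_{k,p}-\pi^2k^2/L^2\to0$ if and only if $\G$ has an Eulerian path.
\end{corollary}

\begin{remark}
We do not determine the optimal upper bound in terms of $L,N,\beta$ when $p<\infty$ or $k\le\beta+1$. As $\LD_{2,\infty}=\mu_2$, that question includes the maximisation of the spectral gap studied in \cite{BL}. For general graphs we know $\sigma$ only through the variational formula \eqref{eq:extremes}.
\end{remark}

\section{Lower bounds}\label{sec:lower}

We follow \cite[\S\,4.1]{HKMP}, with H\"older's inequality in place of Jensen's. From now on, $q:=2p$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:bounds}]
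Take minimising disjoint functions $f_i$ for which the sets $U_i=\{f_i\ne0\}$ are connected, and put $a_i:=\pi/\sqrt{R(f_i)}$. Let $c_i:=1/2$ if $U_i$ contains an end of $\G$, and $c_i:=1$ otherwise. At most $\kappa$ of the $c_i$ equal $1/2$.

We claim that $|U_i|\ge c_ia_i$. Collapse $\G\setminus U_i$ to a single Dirichlet vertex. If the resulting graph has no bridge, then $|U_i|\ge a_i$ by Proposition~\ref{prop:known}(2). If it has a bridge, the side not containing the Dirichlet vertex is one side of a bridge of $\G$. That side contains an end, so $c_i=1/2$ and Proposition~\ref{prop:known}(1) applies.

Hence $\sum_ic_ia_i\le L$. For $p=\infty$ this gives $\min_ia_i\le L/(k-\kappa/2)$, as required. For $p<\infty$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_ia_i^{-q}\ge\frac{\big(\sum_ic_i^{q/(q+1)}\big)^{q+1}}{\big(\sum_ic_ia_i\big)^q}\ge\frac{(k-(1-\theta_p)\kappa)^{q+1}}{L^q},
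\end{equation}
and it remains to use $(\LD_{k,p})^p=\pi^qk^{-1}\sum_ia_i^{-q}$.
\end{proof}

For large $k$ no cluster contains a cycle, by Lemma~\ref{lem:basic}(3), so $\kappa$ may be replaced by $N$. In particular,
\begin{equation}\label{eq:largek}
s_k^{\mathrm D}\ge-N/2\qquad\text{for large }k.
\end{equation}

\section{Upper bounds}\label{sec:upper}

The idea is to cut $\G$ into a tree, partition the tree optimally, and lose one cluster for each point glued back. Cuts are counted in a similar way in \cite{BKKM,HK}. The first lemma is known for generic edge lengths through the nodal count on trees \cite{Sch}, and for discrete trees by \cite{Mic}. We give a direct proof.

\begin{lemma}\label{lem:tree}
Let $\T$ be a finite disjoint union of trees, with Dirichlet conditions at some (possibly none) of the leaves. If $\T$ has at least $m$ eigenvalues below $\Lambda$, then its form domain contains $m$ disjoint functions with $R\le\Lambda$.
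\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Treating components separately, we may assume that $\T$ is connected and $m\ge2$. A \emph{branch at $x$} is a component of $\T\setminus\{x\}$ with a Dirichlet condition added at $x$. This condition has codimension at most one, so for any $x$ the branches at $x$ together have at least $m-1$ eigenvalues below $\Lambda$.

Start with a branch for which $\lambda_1<\Lambda$ and move $x$ into it. At each vertex, continue into the branch ahead with the least $\lambda_1$. The first eigenvalue of the branch ahead varies continuously by Proposition~\ref{prop:known}(4), and tends to infinity as $x$ approaches a leaf. So at some $x$ it equals $\Lambda$. This branch has no eigenvalue below $\Lambda$, hence the other branches at $x$ have at least $m-1$. Apply the induction hypothesis to them and add the ground state of the chosen branch.
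\end{proof}

\begin{lemma}\label{lem:glue}
If the tree $\T$ is a cut of $\G$, then $\LD_{k,\infty}(\G)\le\mu_{k+\beta}(\T)$ for all $k\ge2$.
\end{lemma}

\begin{proof}
Let $\Lambda>\mu_{k+\beta}(\T)$ and take $k+\beta$ disjoint functions on $\T$ with $R\le\Lambda$. We recover $\G$ by $\beta$ successive identifications of two points $v_1,v_2$. At each step at most two of the functions fail to vanish on $\{v_1,v_2\}$. If there are two, say $f(v_1)\ne0$ and $g(v_2)\ne0$, replace them by $g(v_2)f+f(v_1)g$. This function takes equal values at $v_1$ and $v_2$ and has $R\le\Lambda$. If there is only one, discard it. At least $k$ disjoint functions survive on $\G$, and Lemma~\ref{lem:basic}(1) applies.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:bounds}]
Choose $\T$ with $\tau$ leaves. Lemma~\ref{lem:glue}, Proposition~\ref{prop:known}(3) and monotonicity in $p$ give the upper bound in \eqref{eq:bounds}.

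To see that $\tau\le2n$, open $n$ trails covering $\G$ into intervals and glue these together, one point at a time, into a tree. Its leaves are among the $2n$ endpoints. If $\G$ is a loop, then $\tau=2$. Otherwise every cycle contains a vertex of degree at least three. Detaching an edge of the cycle from that vertex lowers $\beta$ by one and creates exactly one leaf. Repeating this gives $\tau\le N+\beta$. The claims of optimality are proved in Examples~\ref{ex:star} and~\ref{ex:lasso}.
\end{proof}

For completeness we recall why \eqref{eq:oldN} holds. The lower bound follows from Proposition~\ref{prop:known}(1) and \eqref{eq:holder} with all $c_i=1$. For the upper bound put $h=L/(k+n-1)$. Then $n$ trails $W$ covering $\G$ contain $\sum_W\lfloor|W|/h\rfloor\ge k$ intervals of length $h$, and Lemma~\ref{lem:basic}(2) applies.

\section{Asymptotics for finite $p$}\label{sec:finite}

Fix $p<\infty$. The first lemma measures the cost of rounding.

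\begin{lemma}\label{lem:round}
Fix a finite index set and $c>0$. Let $y_j\ge cK$ and $M_j\ge0$ satisfy $\sum_jy_j=\sum_jM_j=K$, and put $S:=\sum_jM_j^{q+1}y_j^{-q}$. As $K\to\infty$, we have $S\le K+\mathcal O(1/K)$ if and only if $M-y$ is bounded, and in that case
\[
S=K+p(2p+1)\sum_j\frac{(M_j-y_j)^2}{y_j}+\mathcal O(K^{-2}).
\]
\end{lemma}

\begin{proof}
Write $M_j=y_j(1+u_j)$, so that $\sum_jy_ju_j=0$. Bernoulli's inequality applied to $(1+2u+u^2)^{(q+1)/2}$ gives $(1+u)^{q+1}\ge1+(q+1)u+u^2$. Thus $S\ge K+K^{-1}\sum_j(M_j-y_j)^2$. The rest is Taylor's formula.
\end{proof}

Now consider a minimal partition for large $k$. In the Dirichlet case put $a_i:=\pi/\sqrt{\lambda_1(\G_i)}$, with $c_i:=1/2$ for the $N$ clusters containing a leaf and $c_i:=1$ for the others. In the Neumann case put $a_i:=\pi/\sqrt{\mu_2(\G_i)}$ and $c_i:=1$. Let
\[
K:=\sum_ic_i^{q/(q+1)},\qquad h:=\frac LK,\qquad x_i:=\frac{a_i}h,\qquad w_i:=\frac{|\G_i|}h-c_ix_i .
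\]
Thus $K=k-\rho$ or $K=k$, respectively, and $w_i\ge0$ by Proposition~\ref{prop:known}(1) and (2). The energy is
\begin{equation}\label{eq:energy}
\frac{\pi^2K^2}{L^2}\Big(\frac1k\sum_ix_i^{-q}\Big)^{1/p}.
\end{equation}
The function $\varphi_c(x):=x^{-q}+qcx-(q+1)c^{q/(q+1)}$ is strictly convex and nonnegative on $(0,\infty)$, and vanishes only at $x=c^{-1/(q+1)}$. Since $\sum_i|\G_i|=Kh$,
\begin{equation}\label{eq:identity}
\sum_ix_i^{-q}-K=\sum_i\varphi_{c_i}(x_i)+q\sum_iw_i .
\end{equation}
In both cases a test partition will show that the left-hand side is $\mathcal O(1/k)$. It then follows that
\begin{equation}\label{eq:stable}
x_i\to1\quad\text{and}\quad w_i\to0,\qquad\text{uniformly over the clusters with }c_i=1.
\end{equation}

\subsection{Dirichlet partitions}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(1)]
\emph{Step 1: test partitions.} Divide each edge $e$ into $m_e\ge2$ intervals. Give those containing a leaf the length $\theta_p\ell_e/(m_e-\rho_e)$, and the others the length $\ell_e/(m_e-\rho_e)$. As $(2\theta_p)^{-q}=\theta_p$, the edge contributes $(m_e-\rho_e)^{q+1}\ell_e^{-q}$ to $\sum_ia_i^{-q}$. This proves ``$\le$'' in \eqref{eq:exact}.

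For this partition, $\sum_ix_i^{-q}$ is the sum $S$ of Lemma~\ref{lem:round} with $M_e=m_e-\rho_e$ and $y=K\alpha$, so that $M-y=m-z_k$. Hence
\begin{equation}\label{eq:minS}
\min_m S=K+p(2p+1)\Delta_\alpha(z_k)/K+\mathcal O(K^{-2}).
\end{equation}
In particular, \eqref{eq:stable} holds for minimal partitions.

\emph{Step 2: for large $k$, no cluster has a vertex of degree $d\ge3$ in its interior.} Suppose that $\G_1$ does. It is then a star with legs $hb_1\ge\dots\ge hb_d>0$. Its ground state is positive at the centre, so all $b_j<x_1$. By \eqref{eq:star}, the angles $\phi_j:=\pi b_j/x_1$ satisfy $\sum_j\cot\phi_j=0$. By \eqref{eq:stable}, $\sum_j\phi_j\to\pi$, so we may assume $\sum_j\phi_j<3\pi/2$. Then $\phi_j<\pi/2$ for $j\ge3$.

We claim that also $\phi_2<\pi/2$. Otherwise $u_j:=\phi_j-\pi/2\ge0$ for $j=1,2$, and $u_1+u_2<\pi/2-\phi_3$. This gives
\[
\cot\phi_3>\tan(u_1+u_2)\ge\tan u_1+\tan u_2=-\cot\phi_1-\cot\phi_2,
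\]
which contradicts $\sum_j\cot\phi_j=0$.

Put $\varepsilon:=x_1-b_1$ and $B:=\sum_{j\ge2}b_j$. Then $\cot(\pi\varepsilon/x_1)=\sum_{j\ge2}\cot\phi_j$ is a sum of at least two positive terms. Hence $b_j>\varepsilon$ for $j\ge2$, and $B>2\varepsilon$. As $w_1=B-\varepsilon>B/2$, both $B$ and $\varepsilon$ tend to zero.

Now cut through the vertex, keep the longest leg as a cluster, and append each other leg to the cluster adjacent to its tip. By Lemma~\ref{lem:basic}(3) these neighbours are distinct intervals with two Dirichlet endpoints, and by \eqref{eq:stable} they have $x_i\to1$. The sum $\sum_ix_i^{-q}$ therefore changes by $q(1+o(1))\varepsilon-q(1+o(1))B<0$. This contradicts minimality.

\emph{Step 3: conclusion.} A cluster having a vertex on its boundary has the same $\lambda_1$ as its longest leg. By Step 2, each cluster may thus be replaced by a subinterval of an edge without changing $a_i$. (If $\G$ is a loop, place its vertex at a cut point.) Let $m_e$ of these intervals lie in $e$; then $m_e\ge2$ by Lemma~\ref{lem:basic}(3). Applying the first inequality in \eqref{eq:holder} on each edge proves ``$\ge$'' in \eqref{eq:exact}. Equality forces the intervals to fill every edge, so they are the clusters themselves. Finally, \eqref{eq:energy} and \eqref{eq:minS} give
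\[
\frac{L^2}{\pi^2}\LD_{k,p}=k^2(1-\rho/k)^{2+1/p}+(2p+1)\Delta_\alpha(z_k)+\mathcal O(1/k),
\]
and \eqref{eq:expD} follows by expanding the first term.
\end{proof}

\subsection{Neumann partitions}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(2)]
Given $\gamma\in\Gamma$, divide each trail $W$ of the corresponding decomposition into $m_W$ equal intervals. Lemma~\ref{lem:round} with $y=k\gamma$, together with \eqref{eq:energy}, proves ``$\le$'' in \eqref{eq:expN}. It also shows that \eqref{eq:stable} holds.

In a minimal partition, at most $|\E|$ clusters are stars with two or more legs at a vertex, and all others lie in single edges. Rescale these stars by $1/h$. By \eqref{eq:stable}, their lengths tend to $1$ and their spectral gaps to $\pi^2$. By Proposition~\ref{prop:known}(4) and the case of equality in Proposition~\ref{prop:known}(1), any subsequential limit is an interval. Hence, before rescaling, all but the two longest legs of each star have length $o(h)$.

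For each star, pair the two half-edges carrying its two longest legs. No half-edge is paired twice, so these pairings decompose $\E$ into trails; let $\gamma\in\Gamma$ be the associated vector. Assign each star to the trail containing its two longest legs, and each other cluster to the trail containing it. Suppose that $W$ receives $m_W$ clusters, of total length $hy_W$. Then $\sum_Wy_W=k$ and $y_W=k\gamma_W+o(1)$. Since $x_i\le|\G_i|/h$, H\"older's inequality gives
\[
k+\mathcal O(1/k)\ge\sum_ix_i^{-q}\ge\sum_Wm_W^{q+1}y_W^{-q}.
\]
By Lemma~\ref{lem:round}, $m-y$ is bounded and the last sum is at least $k+p(2p+1)(\Delta_\gamma(k\gamma)+o(1))/k$. Inserting this into \eqref{eq:energy} proves ``$\ge$'' in \eqref{eq:expN}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euler}]
If $n=1$, use \eqref{eq:oldN}. If $n\ge2$, every $\gamma\in\Gamma$ has entries in $(0,1)$, so $\Delta_\gamma(\gamma)>0$. Choose $k\to\infty$ with $(k-1)\alpha\to0$ modulo $\Z^\E$. Along this sequence $\Delta_\gamma(k\gamma)\to\Delta_\gamma(\gamma)$ for each $\gamma$. By \eqref{eq:expN} the difference does not tend to zero for $p=1$, and hence not for any $p$.
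\end{proof}

\section{Asymptotics for $p=\infty$}\label{sec:infinite}

As in the study of eigenvalues by Barra and Gaspard \cite{BG}, we pass to a torus of edge lengths. We rescale $\G$ so that the energy is $\pi^2$, and count how many clusters fit.

\subsection{A counting function}

A \emph{pattern} is a family, possibly empty, of stars centred at vertices of $\G$. Each leg is assigned to a half-edge at the centre and has a length in $(0,1)$, and no half-edge is used twice. In addition we require:
\begin{itemize}
\item in the Dirichlet case, that each star uses all half-edges at its centre and has $\lambda_1\le\pi^2$ with Dirichlet conditions at the tips;
\item in the Neumann case, that each star has at least two legs and $\mu_2\le\pi^2$.
\end{itemize}
Patterns depend only on the combinatorial graph. Let $j\le2|\E|$ be the number of stars in a pattern, and $b_e<2$ the total length of the legs assigned to $e$. For $x\in\R^\E$, write $\Sigma x:=\sum_ex_e$ and define
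\[
\nu(x):=\max_{\text{patterns}}\Big(j+\sum_e\lfloor x_e-b_e\rfloor\Big).
\]
Then $\nu$ is nondecreasing in each variable, $|\nu(x)-\Sigma x|\le2|\E|$, and $\nu(x+m)=\nu(x)+\Sigma m$ for $m\in\Z^\E$.

\begin{lemma}\label{lem:count}
In both cases, $k+s_k=\inf\{t:\nu(t\alpha)\ge k\}$ for large $k$.
\end{lemma}

\begin{proof}
Rescale $\G$ to have edge lengths $t\alpha$. Its minimal energy is then at most $\pi^2$ exactly when $t\ge k+s_k$.

If $\nu(t\alpha)\ge k$ and $k$ is large, all edges have length at least $2$. The stars of a maximising pattern then fit into $\G$, and leave room for $\lfloor t\alpha_e-b_e\rfloor$ unit intervals in each edge $e$. Lemma~\ref{lem:basic}(1) or (2) gives $t\ge k+s_k$.

Conversely, let $t=k+s_k$ and take a minimal partition. By Lemma~\ref{lem:basic}(3), each cluster either contains a unit subinterval of an edge, or is a star of the kind allowed in a pattern. The clusters of the second kind form a pattern, and $e$ contains at most $\lfloor t\alpha_e-b_e\rfloor$ of the unit intervals. Thus $\nu(t\alpha)\ge k$.
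\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(1)]
For $y\in\R^\E$ with $\Sigma y\in\Z$, put
\[
\Phi(y):=\inf\{s:\nu(y+s\alpha)\ge\Sigma y\}.
\]
This is finite and $\Z^\E$-periodic, and $s_k=\Phi(k\alpha)$ for large $k$ by Lemma~\ref{lem:count}. If $\Sigma y=\Sigma y'$, monotonicity of $\nu$ gives $|\Phi(y)-\Phi(y')|\le\max_e|y_e-y_e'|/\alpha_e$. So $\Phi$ is Lipschitz on $\mathbb T$.

The limit set of $(k\alpha)_{k\ge1}$ in $\mathbb T$ is the closure $H$ of the subgroup $\Z\alpha$. Hence the limit set of $(s_k)$ is $\Phi(H)$. A closed subgroup of a torus has finitely many components, and $H$ is finite if the lengths are commensurate.
\end{proof}

Suppose that the lengths are rationally independent. If $m\in\Z^\E$ and $m\cdot\alpha=i\in\Z$, then $\sum_e(m_e-i)\ell_e=0$, so $m=(i,\dots,i)$. Kronecker's theorem therefore gives $H=\mathbb T$, and the limit set is an interval.

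By monotonicity, $\Phi(y)$ also equals $\sup\{s:\nu(y+s\alpha)\le\Sigma y-1\}$. Taking the extremes of the two expressions for $\Phi$ over $\Z\alpha$, or over $\mathbb T$, we obtain
\begin{equation}\label{eq:extremes}
\liminf s_k=\inf_{x\in X}\big(\Sigma x-\nu(x)\big),\qquad\limsup s_k=\sup_{x\in X}\big(\Sigma x-\nu(x)\big)-1 .
\end{equation}
Here $X=\R\alpha$, and for rationally independent lengths we may also take $X=\R^\E$. The empty pattern gives $\nu(0)\ge0$, so $\liminf s_k\le0$ in both cases.

\subsection{Neumann partitions}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(2)]
By \eqref{eq:oldN}, $0\le s_k^{\mathrm N}\le n-1$ for large $k$. It remains to show that $\limsup s_k^{\mathrm N}\ge n-1$ when $n\ge2$. A pattern has at most $\sum_v\lfloor\deg(v)/2\rfloor=|\E|-n$ stars. At $x=-\varepsilon\alpha$ with $\varepsilon>0$, each integer part in the definition of $\nu$ is at most $-1$. Thus $\nu(-\varepsilon\alpha)\le-n$, and we let $\varepsilon\to0$ in \eqref{eq:extremes}.
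\end{proof}

\subsection{Dirichlet partitions}

We first show that, for every graph,
\begin{equation}\label{eq:betti}
\limsup s_k^{\mathrm D}\ge\beta-1 .
\end{equation}
A pattern has at most $|\V|$ stars, so $\nu(-\varepsilon\alpha)\le|\V|-|\E|=1-\beta$. Equality would require a star at every vertex and $b_e<1$ for every $e$. The two legs $b,b'$ on each edge would then satisfy $\cot\pi b+\cot\pi b'>0$, and summing over the edges contradicts \eqref{eq:star}. Hence $\nu(-\varepsilon\alpha)\le-\beta$, and \eqref{eq:betti} follows from \eqref{eq:extremes}.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(4)]
Both limit sets are intervals, so the Neumann case follows from (2). In the Dirichlet case, \eqref{eq:extremes} with $X=\R^\E$ shows that $\sigma=\limsup s_k^{\mathrm D}$ depends only on the combinatorial graph.

Let $x_e$ be half the number of leaves on $e$. The pattern with one leg of length $1/2$ at each leaf gives $\nu(x)\ge N$. Together with \eqref{eq:largek}, this yields $\liminf s^{\mathrm D}_k=-N/2$.

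Now consider $x-\varepsilon\alpha$. A star centred at a leaf has length at least $1/2$. So in any pattern, the number of stars centred at leaves of $e$ plus $\lfloor x_e-\varepsilon\alpha_e-b_e\rfloor$ is at most $2x_e-1$. There are at most $|\V|-N$ other stars, whence $\nu(x-\varepsilon\alpha)\le|\V|-|\E|=1-\beta$. This gives $\sigma\ge\beta-2+N/2$. The remaining bounds are \eqref{eq:betti} and Theorem~\ref{thm:bounds}.
\end{proof}

Graphs with $\beta\le1$ require one more lemma.

\begin{lemma}\label{lem:rigid}
Let $\T$ be a tree of length $L$ with either no or two Dirichlet leaves, and let $Z(\omega)$ count its eigenvalues in $(0,\omega^2]$. If $Z(\omega)\le L\omega/\pi$ for all large $\omega$, then its positive eigenvalues are exactly $\pi^2j^2/L^2$, $j\ge1$.
\end{lemma}

\begin{proof}
Let $\mathbf S$ and $U(\omega)$ be as in Proposition~\ref{prop:known}(5). A vector $(a_b)$ is fixed by $\mathbf S$ precisely when two conditions hold: $a_b+a_{\bar b}$ is constant on $\T$ and vanishes at the Dirichlet leaves, and $a_b-a_{\bar b}$ is a flow conserved at all other vertices. In both cases $\dim\ker(I-\mathbf S)=1$.

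Call $\omega\in\R$ \emph{regular} if $1$ is not an eigenvalue of $U(\omega)$. For regular $\omega$, put $g(\omega):=\frac1{2\pi}\sum_j(\vartheta_j-\pi)$, where $\vartheta_j\in(0,2\pi)$ are the arguments of the eigenvalues. Since $U(-\omega)=\overline{U(\omega)}$, the function $g$ is odd. The argument of $\det U$ increases at the rate $2L$. Counting the passages of eigenvalues through $1$ on $(-\omega,\omega)$ therefore gives
\[
2Z(\omega)+1=2L\omega/\pi-2g(\omega)\qquad\text{for regular }\omega>0 .
\]
By hypothesis, $g\ge-1/2$ at all large regular points. For each regular $\omega\in\R$ there are $\omega_i\to+\infty$ with $U(\omega_i)\to U(\omega)$. So $g\ge-1/2$ at all regular points, and $|g|\le1/2$ because $g$ is odd. Hence $L\omega/\pi-1\le Z(\omega)\le L\omega/\pi$ for all regular $\omega>0$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(3)]
For an interval or a loop, the two bounds in \eqref{eq:bounds} coincide and $s_k^{\mathrm D}$ is constant. Let $\G$ be any other graph, and suppose that $s_k^{\mathrm D}\to s$. Then $\Phi$ is constant on $H$, so $s_k^{\mathrm D}=s$ for large $k$. By \eqref{eq:extremes} and \eqref{eq:betti} we have $\beta-1\le s\le0$, so $\beta\le1$.

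If $\beta=0$, let $\T:=\G$. If $\beta=1$, obtain $\T$ by cutting the cycle close to a vertex of degree $d\ge3$ and imposing Dirichlet conditions at the two new leaves. We cut so close to the vertex that the edge $e_0$ joining it to the nearer new leaf is the unique shortest edge of $\T$. By Lemmas~\ref{lem:tree} and~\ref{lem:basic}(1), the $k$th eigenvalue of $\T$ is at least $\LD_{k,\infty}\ge\pi^2(k+\beta-1)^2/L^2$ for large $k$. In both cases Lemma~\ref{lem:rigid} applies.

If $\beta=0$, we get $\mu_2(\G)=\pi^2/L^2$, so $\G$ is an interval, a contradiction. If $\beta=1$, the function
\[
\det(I-U(\omega))=\sum_A(-1)^{|A|}\det(\mathbf S_A)\prod_{b\in A}e^{i\omega\ell_b}=:\sum_{0\le\xi\le2L}c_\xi e^{i\xi\omega}
\]
vanishes on $(\pi/L)\Z$. Here $A$ runs over all sets of directed edges and $\mathbf S_A$ is the principal submatrix. The sequences $(e^{i\pi j\xi/L})_{j\in\Z}$ for $\xi\in[0,2L)$ are linearly independent, so $c_\xi=0$ for $0<\xi<2L$. But $\mathbf S$ has zero diagonal, so the only set contributing to $\xi=2\ell_{e_0}$ consists of the two orientations of $e_0$. It gives $c_\xi=2/d-1\ne0$, again a contradiction.
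\end{proof}

\section{Sharpness on three families of graphs}\label{sec:examples}

The first two examples complete the proof of Theorem~\ref{thm:bounds}. We may choose $L$ freely, by scaling.

\begin{example}\label{ex:star}
Let $N+P\ge2$. Take a star with $\kappa$ legs of length $\theta_p$ and lengthen one of them by $k-\kappa$, so that $L=k-(1-\theta_p)\kappa$. Divide it into $\kappa$ intervals of length $\theta_p$ at the leaves and $k-\kappa$ unit intervals. The energy is $\pi^2(L/k)^{1/p}$, which is the lower bound in \eqref{eq:bounds}. To obtain the prescribed $N$ and $P$, add $N+P-\kappa$ short legs at the centre and attach short loops at $P$ leaves. Extending the test functions by constants shows that the energy does not increase, while $L$ changes arbitrarily little.
\end{example}

\begin{example}\label{ex:lasso}
These graphs are of the type known to be extremal for eigenvalues \cite{KS,Ser}. Let $N+\beta\ge2$ and $k\ge\beta+2$. Take a star with $N+\beta$ legs of length $1/2$, attach loops of length $2$ at $\beta$ of its leaves, and lengthen one leg by $k-\beta-2$. Then $L=k-2+(3\beta+N)/2$.

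Impose a Dirichlet condition at the centre. A leg of length $j+1/2$ without a loop then has $j$ eigenvalues below $\pi^2$. With a loop it has $j+1$. Indeed, the eigenfunctions which are odd on the loop have eigenvalues at least $\pi^2$. The even ones solve a weighted Sturm--Liouville problem on $[0,j+3/2]$, for which $\cos\pi s$ is an eigenfunction with $j+1$ interior zeros; here $s$ is the distance from the midpoint of the loop. This makes $k-2$ eigenvalues in all, so $\G$ has at most $k-1$ eigenvalues below $\pi^2$. Hence $\LD_{k,\infty}\ge\mu_k\ge\pi^2$, and the upper bound is attained.
\end{example}

\begin{example}
The two sides of \eqref{eq:bounds} might suggest that $\tau$ can be replaced by $\max\{2,N+P\}$. This is false. Let $x\in(0,1/2)$ satisfy $\tan\pi x=\sqrt2$, so that $x>0.3$. Form a ring in which $m\ge5$ single edges of length $2x$ alternate with $m$ pairs of parallel edges of lengths $x$ and $1+x$. Then $N=P=0$, $\beta=m+1$ and $L=m(1+4x)>2m+1$.

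The form $\int|f'|^2-\pi^2|f|^2$ splits orthogonally into its restrictions to functions vanishing at all vertices and to edgewise solutions of $-f''=\pi^2f$. The first restriction has $m$ negative directions. In the second, an edge $uv$ of length $\ell$ contributes
\[
\pi\big((f(u)^2+f(v)^2)\cos\pi\ell-2f(u)f(v)\big)/\sin\pi\ell .
\]
The mixed terms of parallel edges cancel, and the total is $\frac{3\pi}{2\sqrt2}\sum(f(u)-f(v))^2\ge0$, summed over the single edges. Thus, for $k=m+1$,
\[
\LD_{k,\infty}\ge\mu_k\ge\pi^2>\frac{\pi^2}{L^2}(k+\beta-1)^2 .
\]
Lengthening a single edge by an integer gives counterexamples for all larger $k$.
\end{example}

\appendix
\section{Known facts about eigenvalues}

\begin{proposition}\label{prop:known}
Let $\mathcal H$ be a compact connected metric graph.
\begin{enumerate}
\item \cite{Nic,Fri} We have $\mu_2(\mathcal H)\ge\pi^2/|\mathcal H|^2$, with equality only for an interval. If there is a Dirichlet vertex, then $\lambda_1(\mathcal H)\ge\pi^2/(4|\mathcal H|^2)$.
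\item \cite{BL,BKKM}, see \cite[Proposition~B.1]{HKMP}. If there is a Dirichlet vertex, and no bridge remains once all Dirichlet vertices are identified, then $\lambda_1(\mathcal H)\ge\pi^2/|\mathcal H|^2$.
\item \cite[Theorem~4.9]{BKKM} If $\mathcal H$ is a tree with $\tau$ leaves, then $\mu_m(\mathcal H)\le\pi^2(m-2+\tau/2)^2/|\mathcal H|^2$ for all $m\ge2$.
\item \cite{BLS}, \cite[Appendix~A]{BL}. With standard and Dirichlet conditions, the eigenvalues depend continuously on the edge lengths, also when some (not all) edges shrink to points. A merged vertex is Dirichlet if one of its constituents is.
\item \cite{KoS,BK} Allow Dirichlet conditions at some leaves. For directed edges $b,b'$, with $\bar b$ the reversal of $b$, let $\mathbf S_{b'b}=2/d-\delta_{b'\bar b}$ if $b$ ends and $b'$ starts at the same standard vertex of degree $d$. Let $\mathbf S_{b'b}=-1$ if that vertex is a Dirichlet leaf, and $\mathbf S_{b'b}=0$ otherwise. Then $U(\omega):=\operatorname{diag}(e^{i\omega\ell_b})\,\mathbf S$ is unitary for real $\omega$, and its eigenvalues move anticlockwise with positive speed. For $\omega>0$, the multiplicity of $\omega^2$ as an eigenvalue of the Laplacian is $\dim\ker(I-U(\omega))$.
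\end{enumerate}
\end{proposition}

\end{document}
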